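\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rk}{rk}

\title{The decomposition threshold of a closed convex polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m_k(S)$ be the least $m$ such that every $m$-fold covering of a planar set with translates of $S$ can be decomposed into $k$ coverings. Kov\'acs and T\'oth proved that $m_2(S)$ is finite if $S$ is a closed, centrally symmetric convex polygon. We determine $m_k(S)$ for every such polygon and every $k\ge2$, up to an absolute constant factor: it is $\Theta(k+d(S))$, where $d(S)$ is the largest number of times that a growing boundary arc can double its width in all directions. For every closed convex polygon, symmetric or not, we show that $m_k(S)=\Theta(k+m_2(S))$, and that $m_2(S)$ is governed by a single family of obstructions. For the regular $n$-gon the threshold is $\Theta(k+\log n)$. The coverings may have any cardinality.
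\end{abstract}

\section{Introduction}

A family of sets is an {\em $m$-fold covering} of $A\subseteq\mathbb R^2$ if each point of $A$ belongs to at least $m$ of its members. We allow repeated members and families of any cardinality. All polygons in this paper are closed and convex, unless we say otherwise.

\begin{defi}
For a polygon $S$ and $k\ge2$, let $m_k(S)$ be the least $m$ such that every $m$-fold covering of any planar set with translates of $S$ can be decomposed into $k$ coverings of that set. Let $m_k^*(S)\le m_k(S)$ be the same quantity for coverings of the whole plane.
\end{defi}

The question of which sets have a finite threshold goes back to Pach \cite{P80}. For coverings of the plane with {\em open} convex polygons, finiteness was proved by Pach \cite{P86} in the centrally symmetric case, by Tardos and T\'oth \cite{TT07} for triangles, and by P\'alv\"olgyi and T\'oth \cite{PT10} in general. Bounds linear in $k$ were found by Aloupis et al.\ \cite{A10} for centrally symmetric polygons, and by Gibson and Varadarajan \cite{GV11} for all convex polygons. These proofs deal with finite configurations, and compactness does not carry them over to arbitrary coverings with closed polygons. Kov\'acs and T\'oth \cite{KT15} overcame this difficulty for two coverings and centrally symmetric polygons: they proved that $m_2(S)<\infty$. See \cite{survey} for a recent survey.

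The constants in these theorems depend on the polygon. Some dependence is necessary, since Pach and P\'alv\"olgyi \cite{PP16} constructed indecomposable coverings of arbitrary multiplicity with unit discs. They asked whether the constant can be bounded in terms of the number of sides. Our main result identifies the true dependence for each polygon in the theorem of Kov\'acs and T\'oth.

For bounded sets $A,B$ we write $w(A)\le c\,w(B)$ if, {\em in every direction}, the width of $A$ is at most $c$ times the width of $B$.

\begin{defi}
A {\em doubling sequence} of $S$ consists of proper arcs $\Gamma_1\subset\dots\subset\Gamma_d$ of the boundary of $S$ that start at the same point and run in the same direction, such that $\Gamma_1$ is not straight and $2w(\Gamma_j)\le w(\Gamma_{j+1})$ for all $j<d$. Let $d(S)$ be the maximum length of a doubling sequence.
\end{defi}

Clearly $d(S)$ is affine invariant. Prolonging an arc along the side on which it ends does not change its width in the normal direction of that side. Hence each of $\Gamma_1,\Gamma_2\setminus\Gamma_1,\ldots$ passes through a vertex, and $d(S)$ is at most the number of vertices.

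\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that for every centrally symmetric closed convex polygon $S$ and every $k\ge2$,
$$c\,(k+d(S))\le m_k^*(S)\le m_k(S)\le C\,(k+d(S)).$$
\end{thm}

Without symmetry we need another parameter. For binary words, $\sigma\preceq\tau$ means that $\sigma$ is a prefix of $\tau$.

\begin{defi}
A {\em cascade of depth $h$} consists of points $p_\sigma$, one for each binary word of length at most $h$, and translates $U_\tau,D_\tau$ of $S$, one pair for each word of length $h$ (a {\em leaf}), such that
$$p_\sigma\in U_\tau\iff \sigma=\tau\text{ or }\sigma0\preceq\tau,\qquad
p_\sigma\in D_\tau\iff \sigma=\tau\text{ or }\sigma1\preceq\tau.$$
Let $\rho(S)$ be the maximum depth of a cascade.
\end{defi}

This is a version of the non-two-colorable hypergraph of P\'alv\"olgyi \cite{P10}, which was realized with discs in \cite{PP16}. We show that, up to a constant factor, it is the only obstruction.

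\begin{thm}\label{general}
There are absolute constants $c,C>0$ such that for every closed convex polygon $S$ and every $k\ge2$,
$$c\,(k+\rho(S))\le m_k(S)\le C\,(k+\rho(S)).$$
In particular, $m_k(S)=\Theta(k+m_2(S))$. If $S$ has $n$ vertices and the smallest distance between two of them is $\delta$, then
$$\rho(S)\le C\min\{n,\ \log(2\diam S/\delta)\}.$$
\end{thm}

The bound $O(k+n)$ answers the question of \cite{PP16}, but the number of sides is far from determining the threshold.

\begin{cor}\label{examples}
{\rm (i)} If $S$ is the regular $n$-gon, then $m_k(S)=\Theta(k+\log n)$. For even $n$ the same holds for $m_k^*(S)$.

{\rm (ii)} For every $n\ge2$ there is a centrally symmetric $2n$-gon for which $m_k$ and $m_k^*$ are $\Theta(k)$, and one for which they are $\Theta(k+n)$.
\end{cor}

All implied constants in the paper are absolute. In Sections 2 and 3 we bound $m_k(S)$ by the depth of certain ordered cascades. In Section 4 we estimate this depth, and in Section 5 we give the matching construction.

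\section{Closed convex polygons; the coloring theorem}

\subsection{Taking the dual, reduction to a small square}

We use the duality introduced by Pach \cite{P86}: $a\in S+t$ if and only if $t\in a-S$. Since $-S$ is an affine image of $S$, we may replace $-S$ by $S$. From now on point sets are multisets. Call a $k$-coloring of a point set {\em $m$-good} if every translate of $S$ with at least $m$ of the points contains all $k$ colors. Then $m_k(S)$ is the least $m$ such that every point set has an $m$-good $k$-coloring. For $m_k^*(S)$ we consider only point sets that have at least $m$ points in every translate.

\begin{claim}\label{easy}
We have $m_k^*(S)\ge k$, $m_k^*(S)\ge m_2^*(S)$ and $m_k(S)\ge m_2(S)$. In every two-coloring of the non-leaf points of a cascade of depth $h$, some $U_\tau$ or $D_\tau$ contains at least $h/2$ of these points, all of one color. Hence $m_2(S)>h/2$.
\end{claim}

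\begin{proof}
For the first bound, take $k-1$ points in a translate and all points outside it. The next two follow by merging colors. In a cascade, start with the empty word, and go from $\sigma$ to $\sigma0$ if $p_\sigma$ is red and to $\sigma1$ if it is blue. At the leaf $\tau$ that we reach, the non-leaf points of $U_\tau$ are red, those of $D_\tau$ are blue, and together there are $h$ of them.
\end{proof}

Fix an upward direction. A translate $T$ is {\em upper} for a set $X$ if every point of $X$ that lies vertically above a point of $T$ belongs to $T$. {\em Lower} translates are defined in the same way.

\begin{defi}
A cascade is {\em ordered} if in some Cartesian coordinate system, of either orientation, the following holds. For each $\sigma$, the points whose words start with $\sigma0$ lie strictly to the left of $p_\sigma$, and those whose words start with $\sigma1$ lie strictly to its right. Moreover, every $U_\tau$ is upper and every $D_\tau$ is lower for the points of the cascade. Let $\rho_0=\rho_0(S)\le\rho(S)$ be the maximum depth of an ordered cascade.
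\end{defi}

Both $\rho$ and $\rho_0$ are affine invariant. We will see in Section 4 that $\rho_0$ is finite.

\begin{thm}\label{coloring}
For every polygon $S$ we have $m_k(S)=O(k+\rho_0(S))$.
\end{thm}

By John's theorem, in Sections 2 and 3 we may assume that $S$ contains the unit disc centered at the origin and lies in the concentric disc of radius $2$. Let $Q$ be a closed square of side $1/100$.

\begin{lem}\label{finite}
There is an $m=O(k+\rho_0)$ such that every finite point set in $Q$ has an $m$-good $k$-coloring.
\end{lem}

\begin{lem}\label{infinite}
Let $m\ge k$. If every finite point set in $Q$ has an $m$-good $k$-coloring, then every point set in $Q$ has an $(m+1)$-good $k$-coloring.
\end{lem}

\noindent{\bf Proof of Theorem \ref{coloring} from the lemmas.}
Partition the plane into half-open squares of side $1/100$, and color the points in each square separately. A translate meets $O(1)$ squares. So if it contains $C'(m+1)$ points, for a suitable absolute $C'$, then it contains $m+1$ points in one square. \hfill$\Box$

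\medskip

The rest of this section proves Lemma \ref{finite}. Its main step is the following.

\begin{lem}\label{split}
There is an absolute constant $m_0$ with the following property. Let $m\ge\max\{m_0,20(\rho_0+1)\}$ be an integer and let $s=\lfloor m/500\rfloor$. Let $X$ be finite, let $\mathcal U$ be a family of upper translates and $\mathcal D$ a family of lower translates, each with more than $2m$ points of $X$. Then $X$ can be colored red and blue so that every member of $\mathcal U$ contains $s$ red points and every member of $\mathcal D$ contains $s$ blue points.
\end{lem}

\subsection{Some properties of upper and lower translates}\label{graphs}

Let $X$ be finite. We keep only one upper and one lower translate for each subset of $X$ that they cut out, so the families are finite. Extend the lower boundary of $S$ by two steep upward halflines to the graph of a convex function $f:\mathbb R\to\mathbb R$. Similarly, extend the upper boundary by downward halflines to the graph of a concave function $g$. Let $f_T$ and $g_T$ be the translated functions that belong to a translate $T$. If the halflines are steep enough, an upper $T$ contains exactly those points of $X$ that lie on or above the graph of $f_T$. The analogous statement holds for lower translates and $g_T$.

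We may enlarge $S$ slightly by a homothety and then perturb the points, keeping all incidences and keeping the translates upper or lower. So assume that the points have distinct $x$-coordinates, and that for each upper $T$ the numbers $y(p)-f_T(x(p))$, $p\in X$, are distinct and nonzero. Assume the same for lower translates.

The difference of two translates of a convex function is monotone. Therefore the subsets cut out by upper translates form an {\em ABA-free} hypergraph: there are no edges $A,B$ and points $p,q,r$, from left to right, with $p,r\in A\setminus B$ and $q\in B\setminus A$. We use the following theorem, which extends a result of Smorodinsky and Yuditsky \cite{SY12} on halfplanes.

\begin{thm}[Keszegh and P\'alv\"olgyi \cite{KP19}]\label{aba}
The vertices of a finite ABA-free hypergraph can be $k$-colored so that every edge with at least $2k-1$ vertices contains all $k$ colors.
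\end{thm}

We now prepare the proof of Lemma \ref{split}, assuming that $\mathcal U$ and $\mathcal D$ are nonempty. Say that a translate of $f$ {\em contains} the points on or above its graph, and a translate of $g$ those on or below its graph. For $T\in\mathcal U$ and $a\ge0$, the subset of $X$ contained in $f_T+a$ is cut out by a raised copy of $T$. By convexity this copy is again upper. For small $\varepsilon>0$, replacing $f$ by $f+\varepsilon x^2$ does not change the collection of these subsets. We make this replacement, and the analogous one for $g$. Now the difference of two translates of $f$, or of $g$, is constant or strictly monotone.

Let $I$ be a compact interval containing all $x$-coordinates of $X$. Raise each $f_T$, $T\in\mathcal U$, to a function $f^0_T$ that contains exactly $m$ points, and let $\varphi=\min_T f_T^0$. Then lower each $f_T^0$ until it touches $\varphi$ over $I$, that is, put
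$$\tilde f_T=f_T^0-\min_I(f_T^0-\varphi).$$
The functions $\tilde f_T$ are the {\em up-edges}. An {\em anchor} of $\tilde f_T$ is a number $t\in I$ with $\tilde f_T(t)=\varphi(t)$. Every up-edge has an anchor, and every $t\in I$ is an anchor of some up-edge. We define {\em down-edges} and their anchors from $\mathcal D$ symmetrically. The curve $\varphi$ plays the role of the level curves of \cite{A10,GV11} and of the shallow cuttings of \cite{M92}.

\begin{claim}\label{edges}
The following statements hold, as do their analogues with up and down exchanged.

{\rm (a)} Every up-edge $\tilde f_T$ contains between $m$ and $2m$ points, and it is a raised copy of $f_T$.

{\rm (b)} Suppose that $p$ lies in an up-edge anchored at $t$. If $t'=x(p)$, or $t'$ is strictly between $t$ and $x(p)$, then $p$ lies in every up-edge anchored at $t'$.

{\rm (c)} Two up-edges with anchors $t\le t'$ cut out nested sets from the points to the right of $t'$, and also from the points to the left of $t$.

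{\rm (d)} If an up-edge and a down-edge both contain $p$ and $p'$, then fewer than $4m$ points have $x$-coordinate strictly between $x(p)$ and $x(p')$.
\end{claim}

\begin{proof}
(a) The sets $\{x\in I:\tilde f_T(x)\ge f^0_{T'}(x)\}$, $T'\in\mathcal U$, are initial or final segments of $I$, and they cover $I$. So two of them cover $I$, and $\tilde f_T$ contains at most $2m$ points. It contains the $m$ points of $f_T^0$. Since $f_T$ contains more than $2m$ points, $\tilde f_T>f_T$.

(b), (c) The case $t'=x(p)$ is clear. Let $e,e'$ be up-edges anchored at $t\le t'$. Then $e-e'$ is nonpositive at $t$ and nonnegative at $t'$. It is monotone and has a zero in $[t,t']$, which gives (c). If $t<t'$, it is identically zero or strictly increasing. This gives (b) for $x(p)>t'>t$, and the other case is symmetric.

(d) Between $x(p)$ and $x(p')$ the convex function is at most the concave one. So every point there lies in one of the two edges.
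\end{proof}

A point is {\em contested} if it lies in an up-edge and in a down-edge. Partition $I$ into consecutive intervals $B_1,B_2,\ldots$, the {\em blocks}. Each block contains the $x$-coordinates of exactly $4m$ contested points, except that the last one may have fewer. We say that $p$ is in the block that contains $x(p)$. Two positions are {\em far} from each other if the indices of their blocks differ by at least $3$. By (d),
\begin{equation}\label{adjacent}
\text{\em common points of an up-edge and a down-edge lie in equal or adjacent blocks.}
\end{equation}

\begin{claim}\label{type}
Every contested point $p$ can be given a {\em type} $(\alpha,\beta)\in\{{\rm up},{\rm down}\}^2$ such that, among the edges containing $p$, those with an anchor far to the left of $p$ are $\alpha$-edges, and those with an anchor far to the right are $\beta$-edges.
\end{claim}

\begin{proof}
Suppose that $p$, in $B_j$, lies in an up-edge and a down-edge, both anchored far to the left. Take a contested point $q$ in $B_{j-2}$. By (b), the edges of both kinds anchored at $x(q)$ contain $p$ and $q$. This contradicts \eqref{adjacent}. The argument on the right is the same.
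\end{proof}

A {\em group} is the set of contested points of one type in one block. By (c), the edges anchored far to the left cut out a chain of subsets from a group. Order the group so that these subsets are initial segments, and call this order its {\em left list}. Define the {\em right list} in the same way.

Suppose that a group has type $(\alpha,\beta)$ with $\alpha\ne\beta$, and its two lists start with the same point $p$. Then we call $p$ {\em critical}. Let $L(p)$ be the open interval between $x(p)$ and the smallest anchor of an $\alpha$-edge containing $p$. Let $R(p)$ be the open interval between $x(p)$ and the largest anchor of a $\beta$-edge containing $p$. These intervals may be empty.

Divide the critical points into six classes, according to their type and the index of their block modulo $3$. Any two points of a class $P$ are far from each other. If $p,p'\in P$ and $x(p)<x(p')$, then
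\begin{equation}\label{mutual}
x(p)\notin L(p')\quad\text{or}\quad x(p')\notin R(p).
\end{equation}
Otherwise, by (b), an $\alpha$-edge anchored at $x(p)$ and a $\beta$-edge anchored at $x(p')$ would both contain $p$ and $p'$, contrary to \eqref{adjacent}.

For a fixed class $P$ we define the {\em rank} of an open interval $J$, in the manner of the Strahler number of a tree. Let $\rk J=0$ if $J$ contains no $x(p)$ with $p\in P$. Otherwise let
$$\rk J=1+\max_{p\in P,\ x(p)\in J}\min\{\rk(J\cap L(p)),\ \rk(J\cap R(p))\}.$$
By induction, the rank is monotone under inclusion.

\begin{claim}\label{rank}
$\rk\mathbb R\le\rho_0+1$.
\end{claim}

\begin{proof}
After reflecting the $x$-axis if necessary, $P$ has type (up, down). Let $\rk\mathbb R=h+1$ with $h\ge0$. Unfolding the definition, we get intervals $J_\sigma$ and points $p_\sigma\in P$, for $|\sigma|\le h$, with
$$x(p_\sigma)\in J_\sigma,\qquad J_{\sigma0}=J_\sigma\cap L(p_\sigma),\qquad J_{\sigma1}=J_\sigma\cap R(p_\sigma).$$
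For a leaf $\tau$, take an up-edge and a down-edge anchored at $x(p_\tau)$. Let $U_\tau$ and $D_\tau$ be an upper and a lower translate with the same points as these edges. We claim that this is an ordered cascade.

By (b), $U_\tau$ contains $p_\tau$ and all $p_\sigma$ with $\sigma0\preceq\tau$. It contains no $p_\sigma$ to the left of $p_\tau$, because of the type of $p_\sigma$. For any other $\sigma$ there is a word $\pi$ with $\pi0\preceq\tau$ and $\pi1\preceq\sigma$. Then $x(p_\sigma)\in R(p_\pi)$, and $p_\sigma\in U_\tau$ would give $x(p_\pi)\in L(p_\sigma)$, contradicting \eqref{mutual}. The argument for $D_\tau$ is symmetric. Hence $h\le\rho_0$.
\end{proof}

\subsection{Coloring algorithm; Proof of Lemma \ref{split}}

The {\em own color} of an up-edge is red, and that of a down-edge is blue.

\medskip
\noindent{\sc Ranked-Coloring$(X,\mathcal U,\mathcal D)$}

\begin{enumerate}\sl
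\item Color an uncontested point red if it lies in an up-edge, and blue otherwise.

\item Color the contested points of each block so that every edge with at least $m/15$ of them has at least $m/45$ of them in its own color.

\item In each group, of type $(\alpha,\beta)$, two players, Left and Right, make $s$ moves each, alternately. In a move the player takes the first point on the corresponding list that has not been taken yet, if there is one. Left recolors the points taken with the color of the $\alpha$-edges, and Right with the color of the $\beta$-edges. If the group has a critical point $p$, then Left starts if $\rk L(p)\ge\rk R(p)$, and Right starts otherwise. Here ranks refer to the class of $p$. In the other groups Left starts.
\end{enumerate}

Step 2 is possible. An ABA-free hypergraph shatters no three points, so by the Sauer--Shelah lemma the edges cut out $O(m^2)$ subsets from the contested points of a block. In a random coloring each of them fails with probability $e^{-\Omega(m)}$. This determines $m_0$.

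Consider an initial segment of length $j\ge1$ of a player's list. The player takes at least $\min\{s,\lfloor j/2\rfloor\}$ of its points. The first point on the list gets the player's color unless it is critical and the opponent starts. So the segment receives at least $\min\{s,j/3\}$ points of the player's color, except when it consists of a single critical point and the opponent starts.

Fix an edge $e$, say an up-edge, and an anchor $t$ of $e$. In each group far from $t$, the points of $e$, if there are any, form an initial segment of the list of a player whose color is red. In the exceptional case above we say that $e$ {\em loses} the critical point.

\begin{claim}\label{loss}
The edge $e$ loses at most $6(\rho_0+1)$ points.
\end{claim}

\begin{proof}
The lost points of one class lie on the same side of $t$, since this side is determined by the type. By symmetry, suppose that they lie on the right, and let them be $p_1,\ldots,p_l$ from left to right. Put $J_i=(t,x(p_i))$ and $J_{l+1}=\mathbb R$. Since $p_i$ lies in $e$, we have $J_i\subseteq L(p_i)$. For $i<l$ this gives $x(p_i)\in L(p_{i+1})$, so by \eqref{mutual} we have $R(p_i)\subseteq J_{i+1}$. This inclusion is trivial for $i=l$. As Right started in the group of $p_i$,
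$$\rk R(p_i)\ge\rk L(p_i)\ge\rk J_i.$$
Using $p_i$ in the definition of the rank of $J_{i+1}$, we get $\rk J_{i+1}\ge\rk J_i+1$. So $l\le\rk\mathbb R\le\rho_0+1$.
\end{proof}

The edge $e$ has at least $m$ points, so one of three cases occurs.

\smallskip
Case 1. At least $m/3$ of them are uncontested. These are red.

\smallskip
Case 2. At least $m/3$ are contested and not far from $t$. Then one block has $m/15$ of them. Step 3 recolors at most $8s$ points of this block, so at least $m/45-8s\ge s$ remain red.

\smallskip
Case 3. At least $m/3$ are contested and far from $t$. At least $m/3-6(\rho_0+1)\ge m/30$ of these are not lost. Summing over the groups, $e$ has at least $\min\{s,m/90\}=s$ red points.

\smallskip
Down-edges are handled in the same way. By Claim \ref{edges}(a), every given translate contains the points of its edge. This proves Lemma \ref{split}. \hfill$\Box$

\subsection{Proof of Lemma \ref{finite}}

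As in the work of Dam\'asdi and P\'alv\"olgyi \cite{DP}, we regard the translates locally as a bounded number of ABA-free families. Cover the vectors $t$ for which $S+t$ meets $Q$ by $r=O(1)$ squares $Q_1,\ldots,Q_r$ of side $1/100$. Let $\mathcal F_i$ consist of the translates $S+t$, $t\in Q_i$, that meet $Q$.

The square $A_i=Q-Q_i$ has diameter less than $0.03$. So $A_i\cap\partial S$ lies in a sector of angle less than $0.1$ at the origin. By comparing areas, the part of $\partial S$ in a sector of angle $\theta$ has length at most $4\theta$. Hence $A_i\cap\partial S$ lies in an arc $\alpha_i$ of length less than $1/2$, whose endpoints are not vertices. Let $N_i$ be the set of outer normals of the sides that meet $\alpha_i$.

Call $u\ne0$ {\em admissible} for $i$ if $\langle u,\nu\rangle\le0$ for all $\nu\in N_i$. If an admissible vector points upward, then every $S+t\in\mathcal F_i$ is upper for $Q$. Indeed, suppose that $q\in Q$ lies above a point of $S+t$. Then $q-t\in A_i$ satisfies the inequalities of the sides with normals in $N_i$. If $q-t\notin S$, the segment from a point of $A_i\cap S$ to $q-t$ would leave $S$ through one of these sides, which is impossible.

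\begin{claim}\label{direction}
For any $i,j$ there is a vector $u$ admissible for $i$ such that $u$ or $-u$ is admissible for $j$.
\end{claim}

\begin{proof}
If $a$ and $q$ lie on an arc of length less than $1$, then $q-a\in\inter S$. So $-a$ has a negative scalar product with the normal of every side meeting that arc. This settles the case when $\alpha_i$ and $\alpha_j$ intersect. It also shows that $N_i$ and $N_j$ each span an angle less than $\pi$. If the arcs are disjoint, these two angles follow each other in the cyclic order and can share only a bounding halfline. So a line through the origin separates them weakly, and we take a normal vector of this line.
\end{proof}

Let $X\subseteq Q$ be finite, and keep only the translates with at least $m$ points. We maintain sets $V_1,\ldots,V_r\subseteq X$ and a number $\mu$ such that each member of $\mathcal F_i$ has at least $\mu$ points of $V_i$. Initially $V_i=X$ and $\mu=m$.

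Process the pairs $i<j$ one by one. Put $Z=V_i\cap V_j$, and consider the members of $\mathcal F_i$ and $\mathcal F_j$ with at least $\mu/2$ points of $Z$. Provided that $\mu\ge C_0(\rho_0+1)$ for a large absolute $C_0$, there is a partition $Z=Z_i\cup Z_j$ in which each of them has at least $\mu/3000$ points in the part with its own index. To see this, take $u$ from Claim \ref{direction}. If $-u$ is admissible for $j$, apply Lemma \ref{split} with parameter $\lfloor\mu/5\rfloor$. Otherwise apply Theorem \ref{aba} with $2\lfloor\mu/10\rfloor$ colors, and give half of the colors to each part. Now delete $Z_j$ from $V_i$ and $Z_i$ from $V_j$, and divide $\mu$ by $3000$. The other members of the two families still have more than half of the old $\mu$ points outside $Z$.

If $m$ is a large enough absolute multiple of $k+\rho_0$, all steps can be made, and at the end $\mu\ge2k-1$. The sets $V_i$ are now disjoint. Color each $V_i$ for $\mathcal F_i$ by Theorem \ref{aba}, and the remaining points arbitrarily. \hfill$\Box$

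\section{Infinite point sets; Proof of Lemma \ref{infinite}}

As in \cite{KT15}, translates with infinitely many points will mostly be served by points chosen near accumulation points. We choose these so sparsely that they do not disturb the finite problem.

Let $X\subseteq Q$. If a point has multiplicity at least $k$, give all colors to its copies and discard it. So assume that all multiplicities are less than $k\le m$. Let $S$ have $n$ sides, and put $M=(n+1)m$. A translate is {\em light} if it contains at most $M$ points of $X$.

Write $S=\{q:\lambda_l(q)\le1,\ 1\le l\le n\}$, with one linear function for each side, and let $\lambda_l(T)=\max_T\lambda_l$. For a vertex $v$ on the sides $i$ and $i'$, let $W_v=\{q:\lambda_i(q)\le0,\ \lambda_{i'}(q)\le0\}$. Let $v(T)$ be the corresponding vertex of the translate $T$.

A sequence $y_j\in Q$ is {\em private} for a sequence of translates $T_j$ if $y_j\in T_l$ exactly when $j=l$. If the $T_j$ are light and $y_j\in T_j\cap X$ are distinct, then a subsequence is private, by the infinite sunflower lemma for sets of bounded size.

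\begin{claim}\label{private}
Let $(y_j)$ be private for $(T_j)$. After passing to a subsequence, there is a vertex $v$, on sides $i$ and $i'$, such that $|y_j-v(T_j)|\to0$ and
\begin{equation}\label{interlace}
\lambda_i(T_{j-1})<\lambda_i(y_j)\le\lambda_i(T_j),\qquad
\lambda_{i'}(T_{j+1})<\lambda_{i'}(y_j)\le\lambda_{i'}(T_j).
\end{equation}
If two sequences are private for $(T_j)$, they give the same vertex along a common subsequence.
\end{claim}

\begin{proof}
By Ramsey's theorem we may assume that there are $i,i'$ with $\lambda_i(y_l)>\lambda_i(T_j)$ and $\lambda_{i'}(y_j)>\lambda_{i'}(T_l)$ for all $j<l$. This gives \eqref{interlace}, and $i\ne i'$. We may also assume that $T_j\to T$ and $y_j\to y$. Then $y$ lies on both sides $i$ and $i'$ of $T$, so $y=v(T)$ for a vertex $v$.

If $T_2=T_1+e$, then $\lambda_i(e)>0>\lambda_{i'}(e)$. So the line through $v$ parallel to $e$ meets $S$ only in $v$. Two different vertices with this property lie on opposite supporting lines, so their distance is at least $2$. Hence they cannot both be translated into $Q$.
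\end{proof}

Let $Z_0\subseteq X$ contain one copy of each point. For $Z\subseteq Z_0$, call $y\in Z$ {\em $v$-bad in $Z$} if there are distinct points $s_1,s_2,\ldots\in Z\setminus\{y\}$ and light translates $T_j\ni y,s_j$ such that $y\in s_j+W_v$ and $|s_j-v(T_j)|\to0$.

\begin{claim}\label{bad}
If a translate $T$ contains infinitely many points of $Z$, then infinitely many of them are not $v$-bad in $Z$.
\end{claim}

\begin{proof}
Suppose not, and take distinct $v$-bad points $y_1,y_2,\ldots$ in $T$. Choose distinct points $y'_j\in Z\setminus\{y_j\}$ and light translates $T_j\ni y_j,y_j'$ with $y_j\in y'_j+W_v$ and $|y'_j-v(T_j)|\to0$. Pass to a subsequence for which both sequences are private and Claim \ref{private} holds. The vertex in that claim must be $v$. So $|y_j-y'_j|\to0$, and by \eqref{interlace}, for $j\ge2$,
\begin{align*}
\lambda_i(y_{j-1})<\lambda_i(y_j)&\le\lambda_i(y'_j)<\lambda_i(y_{j+1}),\\
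\lambda_{i'}(y_{j+1})<\lambda_{i'}(y_j)&\le\lambda_{i'}(y'_j)<\lambda_{i'}(y_{j-1}).
\end{align*}
Each $\lambda_l$ equals $a\lambda_i+b\lambda_{i'}$, where $a$ and $b$ are not both positive, because the sides $i$ and $i'$ are adjacent. Thus $\lambda_l(y'_j)$ is at most $\lambda_l(y_{j+1})$ if $a>0$, at most $\lambda_l(y_{j-1})$ if $b>0$, and at most $\lambda_l(y_j)$ otherwise. Hence $y'_j\in T$.

All but finitely many $y'_j$ are therefore $v$-bad, and we can repeat the argument with them. After $M$ rounds we have points $y_j^0,\ldots,y_j^M$ with $y_j^a-y_j^{a+1}\in W_v\setminus\{0\}$, and light translates $T_j\ni y_j^M$, such that the distances of all these points from $v(T_j)$ tend to $0$. For each $j$ the $M+1$ points are distinct and lie in $v(T_j)+W_v$. So for large $j$ they lie in $T_j$, which is impossible.
\end{proof}

Start with $Z_0$, go through the vertices $v$ one by one, and each time delete the points that are $v$-bad in the current set. Let $Z$ be the final set. By Claim \ref{bad}, every translate with infinitely many points of $X$ has infinitely many points of $Z$.

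Two points are {\em neighbors} if they lie in a common light translate, or on a common segment that is parallel to a side of $S$ and contains at most $2m$ points of $X$.

\begin{claim}\label{degree}
Every $y\in Z$ has finitely many neighbors in $Z$.
\end{claim}

\begin{proof}
Segments give finitely many neighbors. Suppose that there are distinct $s_j\in Z\setminus\{y\}$ and light $T_j\ni y,s_j$. Pass to a private subsequence and apply Claim \ref{private} to it. Since $y$ lies in $T_{j-1}$ and $T_{j+1}$, \eqref{interlace} gives $y\in s_j+W_v$. So $y$ is $v$-bad in $Z$, and in every larger subset of $Z_0$. Then $y$ would have been deleted.
\end{proof}

\begin{claim}\label{countable}
There is a countable family $\mathcal E$ of infinite subsets of $Z$ such that a translate $T$ contains a member of $\mathcal E$ in each of the following cases:

{\rm (i)} $\inter T$ contains an accumulation point of $Z$;

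{\rm (ii)} $Z\cap\inter T$ is finite and $Z\cap T$ is infinite.
\end{claim}

\begin{proof}
For (i), take the infinite intersections of $Z$ with rational discs.

In case (ii), some side $i$ of $T$ contains infinitely many points of $Z$. We show that only countably many lines carry such sides. Otherwise, for some $i$, there are uncountably many such $T$ with distinct values $\lambda_i(T)$. For each of them pick $z_T\in Z$ in the relative interior of side $i$. There are an $\eta>0$ and an uncountable subfamily in which $\lambda_l(z_T)<\lambda_l(T)-\eta$ and $|\lambda_l(T)-\lambda_l(T')|<\eta$ for all members $T,T'$ and all $l\ne i$. Some member $T$ satisfies $\lambda_i(T)>\lambda_i(T')$ for infinitely many members $T'$. All the corresponding points $z_{T'}$ lie in $\inter T$, a contradiction.

On each of these lines $\ell$, let $A_\ell$ be the closed set of accumulation points of $Z\cap\ell$. Let $F_\ell$ consist of a countable dense subset of $\ell$ and the endpoints of the components of $\ell\setminus A_\ell$. Add to $\mathcal E$ the infinite intersections of $Z$ with segments whose endpoints are in $F_\ell$. Consider a side on $\ell$ with infinitely many points of $Z$. Either its relative interior meets $A_\ell$, or its points accumulate at one of its endpoints, which then belongs to $F_\ell$. In both cases the side contains one of the added sets.
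\end{proof}

List the pairs consisting of a member $E$ of $\mathcal E$ and a color. For each pair in turn, choose a new point of $E$ that is not a neighbor of an earlier chosen point, and give it that color. This is possible by Claim \ref{degree}. Let $Y$ be the set of chosen points. By the hypothesis and compactness, we can color $X\setminus Y$ so that every translate with finitely many, but at least $m$, points of $X\setminus Y$ contains all colors.

Let $T$ contain at least $m+1$ points of $X$. Choose $u\ne0$ with $Q+u\subseteq\inter T$, and put $T_a=T+au$. By convexity, $Q\cap T_b\subseteq\inter T_a$ whenever $0\le a<b$.

\smallskip
Case 1. $T\cap X$ is finite. Take the largest $a\ge0$ for which $T_a$ has at least $m+1$ points. Then $\inter T_a$ has at most $m$ points. So either $T_a$ is light, or one of its sides has more than $m$ points. In the latter case a part of that side has between $m+1$ and $2m$ points. Either way, $T$ contains $m+1$ pairwise neighboring points. At most one of them is in $Y$, so $T$ contains all colors.

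\smallskip
Case 2. $X\cap\inter T$ is infinite. If $T_a\cap X$ is finite for all $a>0$, then Case 1 applies to $T_a$ for some small $a$. Otherwise some $T_a$ with $a>0$ contains infinitely many points of $Z$. They have an accumulation point in $Q\cap T_a\subseteq\inter T$, so $T$ contains a member of $\mathcal E$, and hence all colors.

\smallskip
Case 3. $X\cap\inter T$ is finite and $X\cap T$ is infinite. By Claim \ref{countable}(ii), $T$ again contains a member of $\mathcal E$.

\smallskip
This completes the proof of Lemma \ref{infinite}, and with it the proof of Theorem \ref{coloring}. \hfill$\Box$

\section{The depth of ordered cascades; Proof of Theorem \ref{general}}

Fix an ordered cascade of depth $h$, and write $x_\sigma=x(p_\sigma)$. Take the piecewise linear functions $f$ and $g$ from the beginning of Section \ref{graphs}, without any perturbation. If $S$ is centrally symmetric, choose the halflines symmetrically. Let $f_\tau$ and $g_\tau$ be the functions that belong to $U_\tau$ and $D_\tau$. In this section $U_\tau$ denotes the whole closed region above the graph of $f_\tau$, and $D_\tau$ the closed region below the graph of $g_\tau$. The incidences are unchanged.

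Order the leaves from left to right. For leaves $\tau\le\tau'$, the {\em lens} $\Lambda_{\tau\tau'}=U_\tau\cap D_{\tau'}$ is compact and convex. It contains $p_\pi$, where $\pi$ is the longest common prefix of $\tau$ and $\tau'$. For any other leaf $\nu$ we have $g_{\tau'}(x_\nu)<y(p_\nu)<f_\tau(x_\nu)$, so
\begin{equation}\label{lens}
\Lambda_{\tau\tau'}\text{ misses the vertical line through }p_\nu.
\end{equation}
Let $H_\sigma$ be the convex hull of all lenses $\Lambda_{\tau\tau'}$ with $\tau,\tau'\succeq\sigma$.

\begin{lem}\label{shrink}
If $|\sigma|\le h-13$, then there is a word $\sigma'\succeq\sigma$ of length $|\sigma|+13$ with $w(H_{\sigma'})\le\frac1{10}w(H_\sigma)$.

If $S$ is centrally symmetric, the following also holds for each leaf $\tau\succeq\sigma'$. The graph of $f_\tau$ has an arc $\Gamma$ that is not straight, has its left endpoint on the vertical line through the center of $\Lambda_{\tau\tau}$, and satisfies
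$$6w(H_{\sigma'})\le w(\Gamma)\le2w(H_\sigma).$$
\end{lem}

\begin{proof}
Fix leaves $\kappa\succeq\sigma00$ and $\mu\succeq\sigma011$, and let $\mathcal A$ be the set of leaves starting with $\sigma010$. Put
$$F=f_\kappa,\quad \gamma(x,y)=F(x)-y,\quad \gamma_\pi=\gamma(p_\pi),\quad a=x_{\sigma0},\quad b=x_{\sigma01},\quad G=\gamma_{\sigma01}.$$
For $\tau\in\mathcal A$ we have $a<x_\tau<b<x_\sigma$ and $\gamma_\tau>0$. The incidences of the cascade give two facts.

\smallskip
(i) Let $\tau\in\mathcal A$. The monotone function $F-f_\tau$ is negative at $a$ and at least $\gamma_\tau$ at $x_\tau$, so it is nondecreasing. It is at least $G$ at $b$, and less than $\gamma_\nu$ at $x_\nu$ for every leaf $\nu\ne\tau$.

\smallskip
(ii) Let $\tau\in\mathcal A\cup\{\mu\}$ and $\nu\in\mathcal A\setminus\{\tau\}$. The convex function $F-g_\tau$ is nonpositive at $a$ and greater than $\gamma_\nu$ at $x_\nu$. So it is greater than $\gamma_\nu$ on $[x_\nu,\infty)$.

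\smallskip
By (i), $\gamma_\tau$ increases along $\mathcal A$. Since $p_{\sigma01}\in D_\mu$, (ii) gives $\gamma_\tau<G$ on $\mathcal A$.

Let $J$ be the smallest interval containing all $x_\tau$, $\tau\in\mathcal A$, and let $s_0$ be the slope of the chord of $F$ over $J$. There are $256$ words $\pi\succeq\sigma010$ of length $|\sigma|+11$. For such a word let $\nu$ and $\nu'$ be the first and the last leaf starting with $\pi$, and put $J'=[x_\nu,x_{\nu'}]$. These intervals are disjoint. So, with $\Var$ denoting total variation, each of the inequalities
$$|J'|\le\frac{|J|}{60},\qquad \Var_{J'}(F-s_0x)\le\frac{\Var_J(F-s_0x)}{60},\qquad\gamma_{\nu'}-\gamma_\nu\le\frac G{60}$$
fails for fewer than $60$ words. Fix a word $\pi$ that satisfies all three, and let $\sigma'=\pi01$.

To compare widths in all directions, it is enough to compare the oscillations of $y-sx$ for every real $s$. The shear $(x,y)\mapsto(x,y-sx)$ preserves all of the above. So we may take $s=0$, and for the rest of the proof $w$ denotes the oscillation of $y$.

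Put $\omega=\osc_JF$. Then $|s_0||J|\le\omega$, and by convexity $\Var_J(F-s_0x)=2\osc_J(F-s_0x)\le4\omega$. Therefore $\osc_{J'}F\le4\omega/60+\omega/60=\omega/12$. By \eqref{lens}, every lens in the definition of $H_{\sigma'}$ lies over $J'$. By (i) and (ii), $\gamma_\nu<\gamma<\gamma_{\nu'}$ on such a lens. Hence
\begin{equation}\label{small}
w(H_{\sigma'})\le\frac\omega{12}+\frac G{60}.
\end{equation}

Let $[y_0,y_1]$ be the range of $y$ on $H_\sigma$. We need one more fact.

\smallskip
(iii) Let $\tau\in\mathcal A\cup\{\mu\}$, $z_1\in\Lambda_{\kappa\tau}$, $z_2\in D_\tau\cap H_\sigma$, and $x(z_1)\le x(z_2)\le x_\sigma$. Then $F$ and $g_\tau$ take their values in $[y_0,y_1]$ on $[x(z_1),x(z_2)]$.

\smallskip
Indeed, on this interval $F\le y_1$, since $z_1,p_\sigma\in U_\kappa\cap H_\sigma$. Similarly $g_\tau\ge y_0$. Where $g_\tau<F$, these two bounds suffice. Elsewhere both graphs run in $\Lambda_{\kappa\tau}\subseteq H_\sigma$.

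Apply (iii) to $\mu$, $p_{\sigma0}$ and $p_{\sigma01}$. We get that $F$ takes its values in $[y_0,y_1]$ on $[a,b]$. Thus $\omega$ and $G$ are at most $w(H_\sigma)$, and \eqref{small} gives the first assertion.

Now let $S$ be centrally symmetric, and let $\tau\succeq\sigma'$ be a leaf. There are points $z,z'$ with $D_\tau=2z-U_\kappa=2z'-U_\tau$. They are the centers of symmetry of $\Lambda_{\kappa\tau}$ and $\Lambda_{\tau\tau}$, and they belong to these lenses. Put $c=x(z)$, $\xi=x(z')$ and $\Delta=2(\xi-c)$. Then
$$g_\tau(x)=2y(z)-F(2c-x),\qquad f_\tau(x)=F(x-\Delta)+{\rm const}.$$
By \eqref{lens}, $c<\min J$ and $x_\nu<\xi<x_{\nu'}$. Let $\Gamma$ be the graph of $f_\tau$ over $[\xi,b+\Delta]$. It is a translate of the graph of $F$ over $[2c-\xi,b]\supseteq J$, so $w(\Gamma)\ge\omega$. By (ii) and $y(z)\ge F(c)$,
$$\gamma_\nu<(F-g_\tau)(\xi)\le F(\xi)+F(2c-\xi)-2F(c)\le2w(\Gamma).$$
By (i), and since $x_{\nu'}-\Delta>2c-\xi$,
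$$G-\gamma_{\nu'}<F(b)-F(x_{\nu'})-F(b-\Delta)+F(x_{\nu'}-\Delta)\le2w(\Gamma).$$
Adding these and using $\gamma_{\nu'}-\gamma_\nu\le G/60$, we get $0<G\le5w(\Gamma)$. This holds for every $s$, so $\Gamma$ is not straight. Now \eqref{small} gives $w(H_{\sigma'})\le w(\Gamma)/6$.

Finally, apply (iii) to $\tau$, $z$ and $z'$. It shows that $g_\tau$ and $F$ take their values in $[y_0,y_1]$ on $[c,\xi]$. Hence so does $F$ on $[c,b]$. The graph of $F$ over $[2c-\xi,c]$ is a reflected copy of the graph of $g_\tau$ over $[c,\xi]$. So $w(\Gamma)\le2w(H_\sigma)$.
\end{proof}

We will twice use the following observation.

\begin{claim}\label{trim}
Let $\Gamma_1\subset\Gamma_2\subset\cdots$ be arcs with a common starting point, where $\Gamma_1$ is not straight and $R\,w(\Gamma_j)\le w(\Gamma_{j+1})$ for some $R\ge3$. Remove the same initial part of $\Gamma_1$ from $\Gamma_2,\Gamma_3,\ldots$. The resulting arcs $\Gamma'_2,\Gamma'_3,\ldots$ are not straight, and $(R-1)w(\Gamma'_j)\le w(\Gamma'_{j+1})$.
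\end{claim}

\begin{proof}
In every direction, $w(\Gamma'_{j+1})\ge w(\Gamma_{j+1})-w(\Gamma_1)\ge(R-1)w(\Gamma_j)$ for $j\ge1$.
\end{proof}

\begin{lem}\label{symdepth}
If $S$ is centrally symmetric, then $\rho_0(S)\le13d(S)+38$.
\end{lem}

\begin{proof}
Let $q=\lfloor h/13\rfloor\ge3$. Apply Lemma \ref{shrink} $q$ times, starting from the empty word, and take a leaf $\tau$ that extends the last word. We get $q$ arcs of the graph of $f_\tau$ with a common left endpoint. None is straight, and their widths decrease by a factor of at least $3$ at each step. Two of them cannot end on the same straight piece of the graph, so only the largest can end on the added right halfline. Discard the largest arc, and remove the whole smallest arc from the others. What remains avoids the left halfline, except possibly for its endpoint. By Claim \ref{trim}, it is a translate of a doubling sequence of $S$ of length $q-2$.
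\end{proof}

\begin{lem}\label{gendepth}
For every $n$-gon, $\rho_0(S)\le n+4$ and $\rho_0(S)=O(\log(2\diam S/\delta))$.
\end{lem}

\begin{proof}
For a non-leaf word $\pi$, let $\nu=\pi01\cdots1$ and $\nu'=\pi10\cdots0$ be the two leaves next to $p_\pi$. Call $(x_\nu,x_{\nu'})$ the {\em gap} of $\pi$. The gaps are disjoint. Let $\tau\succeq\pi0$ and $\tau'\succeq\pi1$ be leaves other than $\nu,\nu'$. By \eqref{lens}, $\Lambda_{\tau\tau'}$ lies over the gap. The function $f_\tau-g_{\tau'}$ attains its minimum at a breakpoint, so this lens contains a corner of one of the two graphs. Therefore either all these $f_\tau$, or all these $g_{\tau'}$, have a corner in $H_\pi$ over the gap of $\pi$. Go from $\pi$ to $\pi0$ in the first case, and to $\pi1$ otherwise.

Starting from a word $\sigma$ of length $h-j$, we reach a leaf $\tau$ in $j$ steps. This leaf plays the role of $\nu$ or $\nu'$ in at most two steps. So the graphs of $f_\tau$ and $g_\tau$ together have at least $j-2$ corners in $H_\sigma$. They have at most $n+2$ corners in all, so $h\le n+4$. If $j\ge5$, one graph has two corners in $H_\sigma$, and hence $\diam H_\sigma\ge\delta$.

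Every point of the cascade lies in a common translate of $S$ with the point of the empty word. By \eqref{lens}, the lenses defining $H_{01}$ lie horizontally between the first and the last leaf. Vertically, each of them stays within distance $\diam S$ of a point of the cascade. Thus $\diam H_{01}\le5\diam S$. By Lemma \ref{shrink}, $\delta\le5\cdot10^{-q}\diam S$ whenever $2+13q\le h-5$. This proves the second bound.
\end{proof}

\noindent{\bf Proof of Theorem \ref{general}.}
The lower bound on $m_k(S)$ follows from Claim \ref{easy}, and the upper bound from Theorem \ref{coloring} and $\rho_0\le\rho$. The same two statements give $\rho(S)\le2m_2(S)=O(1+\rho_0(S))$. So the estimates on $\rho(S)$ follow from Lemma \ref{gendepth}. \hfill$\Box$

\section{Centrally symmetric polygons; Proof of Theorem \ref{main}}

The upper bound follows from Theorem \ref{coloring} and Lemma \ref{symdepth}. For the lower bound we adapt the construction of Pach and P\'alv\"olgyi \cite{PP16}. By Claim \ref{easy}, it is enough to show that $m_2^*(S)>h/2$, where $h=\lceil d(S)/5\rceil-2$, assuming $h\ge1$.

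\subsection{A cascade from a doubling sequence}\label{construction}

Keep every fifth arc of a longest doubling sequence, beginning with the first. Use Claim \ref{trim} to move the starting point to a vertex of $S$ on the first arc, and take this vertex as the origin. Discard the smallest and the largest arc. Let $C_1\supset\dots\supset C_h$ be the convex hulls of the remaining arcs, and put $K_j=C_j-C_j$. The support function of $K_j$ is the width of $C_j$, so
$$K_1\subseteq\tfrac1{31}(S-S),\qquad K_{j+1}\subseteq\tfrac1{31}K_j.$$

\begin{claim}\label{vectors}
There is a vector $v_j\in C_j$ such that $v_j+\frac1{13}K_j\subseteq\inter S$, and $av_j+\frac1{13}K_j$ is disjoint from $S$ for $a=2,-1,-2$.
\end{claim}

\begin{proof}
Let $\lambda$ be the linear function that vanishes at both endpoints of the $j$th arc and has range $[0,1]$ on $C_j$. Then $\lambda\le1$ on $S$, and $|\lambda|\le1$ on $K_j$. Take $z\in C_j$ with $\lambda(z)=1$, and let $c$ be the centroid of $C_j$. The classical inclusion $c-C_j\subseteq2(C_j-c)$ gives $c+\frac13K_j\subseteq C_j$. So $v_j=\frac34z+\frac14c$ satisfies $v_j+\frac1{12}K_j\subseteq C_j$, which implies the first assertion.

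On $2v_j+\frac1{13}K_j$ we have $\lambda\ge\frac32-\frac1{13}>1$. Finally, take a nonzero linear function that is nonnegative on $S$. It is positive on $v_j+\frac1{13}K_j$, and hence negative on the two remaining sets.
\end{proof}

For a word $\sigma=\sigma_1\sigma_2\cdots$ and a leaf $\tau$, define
$$p_\sigma=\sum_{j\le|\sigma|}(2\sigma_j-1)v_j,\qquad U_\tau=p_\tau+S,\qquad D_\tau=p_\tau-S.$$
By symmetry, $D_\tau$ is a translate of $S$. Clearly $p_\tau\in U_\tau\cap D_\tau$. If $\sigma\ne\tau$, let $j-1$ be the length of their longest common prefix. Then
$$p_\sigma-p_\tau\in av_j+2\sum_{i>j}K_i\subseteq av_j+\tfrac1{15}K_j,$$
where $a=1$ if $\sigma0\preceq\tau$, $a=-1$ if $\sigma1\preceq\tau$, and $a=\pm2$ otherwise. By Claim \ref{vectors}, we have a cascade of depth $h$.

\subsection{Extension to the plane}

Call a translate $U_\tau$ or $D_\tau$ {\em large} if it contains at least $h/2$ non-leaf points. Let $V$ be the union of the large translates.

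\begin{claim}\label{exposed}
Every translate $T\subseteq V$ is one of the large translates.
\end{claim}

\begin{proof}
Suppose first that $T$ contains a leaf point $p_\tau$. Near $p_\tau$, the set $V$ consists of at most two opposite wedges, those of $U_\tau$ and $D_\tau$, which have only their apex in common. So near $p_\tau$ the convex set $T$ lies in the wedge of a large one of these translates. Different vertices of a polygon have normal cones with disjoint interiors. Hence $T$ has the same vertex at $p_\tau$ as that translate, and is equal to it.

Suppose now that $T$ contains no leaf point. Let $o$ be the center of $S$, and write $T=t+S=t'-S$ with $t'=t+2o$. Both $t\in D_\tau$ and $t'\in U_\tau$ are equivalent to $p_\tau\in T$, so they never hold. As $t,t'\in V$, there are leaves $\tau,\tau'$ with $t-p_\tau\in S$ and $p_{\tau'}-t'\in S$. Take a linear function $\lambda$ with range $[0,1]$ on $S$. Then $\lambda(2o)=1$, and so $\lambda(p_{\tau'}-p_\tau)\ge1$. But $p_{\tau'}-p_\tau\in2\sum_jK_j\subseteq\frac1{15}(S-S)$, a contradiction.
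\end{proof}

Let $X$ consist of the non-leaf points and a countable dense subset of the open set $\mathbb R^2\setminus V$. By Claim \ref{exposed}, every translate contains at least $h/2$ points of $X$. By Claim \ref{easy}, every two-coloring of $X$ has a monochromatic large translate. Hence $m_2^*(S)>h/2$, and Theorem \ref{main} follows. \hfill$\Box$

\subsection{Proof of Corollary \ref{examples}}

We use a simple test. Suppose that the convex hull of $\Gamma'$ contains a triangle of area at least $\varepsilon ab$ inside an axis-parallel $a\times b$ rectangle. Suppose also that $\Gamma$ lies in an axis-parallel $\frac\varepsilon2a\times\frac\varepsilon2b$ rectangle. Then $2w(\Gamma)\le w(\Gamma')$. Indeed, if we scale the first rectangle to the unit square, all widths of the triangle are at least $\sqrt2\varepsilon$, and all widths of $\Gamma$ are at most $\varepsilon/\sqrt2$.

(i) The upper bound follows from Theorem \ref{general}. For the lower bound we may assume that $n$ is large. Inscribe a regular $n$-gon in a unit circle that touches the $x$-axis at a vertex. An arc starting there, with an even number of sides and central angle $\theta\le\pi/2$, lies in a $\theta\times\theta^2/2$ rectangle. Its hull contains a triangle of area $\Omega(\theta^3)$. So if the number of sides is multiplied by a large constant at each step, we get a doubling sequence of length $\Omega(\log n)$. We can do this using only arcs with at least $\sqrt n$ sides, all of whose widths are $\Omega(1/n)$. For even $n$, Theorem \ref{main} completes the proof.

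For odd $n$, apply Section \ref{construction} to such a sequence of the inscribed regular $2n$-gon $S$. Since $\frac1{13}-\frac1{15}>\frac1{100}$, the incidences remain the same if $S$ is replaced by any convex set between $S$ and $S+\frac1{100}K_h$. Here $K_h$ contains a centered disc of radius $\Omega(1/n)$. The circumscribed regular $n$-gon is within distance $O(1/n^2)$ of $S$, so it has a cascade of depth $\Omega(\log n)$. Now apply Theorem \ref{general}.

(ii) Let the side vectors of $S$ be $e_1,\ldots,e_n,-e_1,\ldots,-e_n$, where $e_i=(4^{-i},4^i)$. Consider a doubling sequence that runs in this order. By symmetry, we may assume that it starts on some $e_i$. Each of $\Gamma_2,\Gamma_3,\ldots$ contains a whole side. At most one of these arcs ends before $-e_1$, because after a whole side $e_l$ the sides $e_{l+1},\ldots,e_n$ increase the horizontal width by a factor less than $4/3$. At most one ends on $-e_1$. At most one contains $-e_1$, since this side has more than $3/4$ of the horizontal width of $S$. For the opposite direction, use the vertical width. Thus $d(S)\le4$.

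Finally, let half of the boundary of $S$ have the vertices $(0,0),(2,4),\ldots,(2^n,4^n)$. For $i\ge2$, the arc from the origin to $(2^i,4^i)$ lies in a $2^i\times4^i$ rectangle, and its hull contains a triangle with one eighth of the area of the rectangle. By the test, every fourth of these arcs gives a doubling sequence, so $d(S)=\Theta(n)$. Both statements now follow from Theorem \ref{main}. \hfill$\Box$

\section{Remarks}

1. The lower bound in Theorem \ref{general} uses finite coverings of finite sets. Hence, for every closed convex polygon, the thresholds for finite and for arbitrary coverings agree up to an absolute factor. For centrally symmetric polygons they also agree, in this sense, with the threshold for the whole plane.

\medskip
\noindent 2. Keszegh and P\'alv\"olgyi \cite{KP19} raised the possibility that $m_k=O(k\cdot m_2)$ in every polychromatic coloring problem; see also \cite{survey}. For translates of a convex polygon, Theorem \ref{general} replaces the product by a sum.

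\medskip
\noindent 3. Two questions remain open for polygons without central symmetry. We have no formula for $\rho(S)$ as explicit as $d(S)$. Also, the proof of Claim \ref{exposed} uses symmetry, and we do not know whether $m_2^*(S)=\Omega(\rho(S))$ in general. The absolute constants in our upper bounds are very large, and we have not tried to reduce them.

\end{document}
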